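\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\osc}{\mathop{\rm osc}}
\newcommand{\tb}{\bar\tau}
\newcommand{\kt}{\tilde\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\TT}{{\cal T}}
\newcommand{\RR}{{\cal R}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Static solutions without spatial symmetry and their naked singularities
in four dimensional Einstein-Maxwell-Dilaton gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The general static, electric, asymptotically flat solution of
Einstein-Maxwell-Dilaton gravity depends on three free functions on a sphere.
We continue it into the strong field region when these functions are close, in an
analytic norm, to those of a non-extreme black hole or, for dilaton coupling
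$0<a\le\sqrt3$, of a generic spherical solution. Every such solution either is the
charged dilaton black hole or has a globally naked strong curvature singularity.
No spatial symmetry and no functional dependence between the potentials are assumed.
\end{abstract}

\sloppy

A massless scalar coupled to a Maxwell field appears in Kaluza-Klein theory and in the
effective action of strings. Its charged black holes \cite{GM,GHS} have their scalar
charge fixed by the mass and the electric charge. It is natural to ask what replaces
the horizon in all the other static solutions.

For the string coupling, Yazadjiev \cite{Y} found the solutions whose potentials depend
on one harmonic function. He showed that the spherical ones, apart from the black hole,
have globally naked strong curvature singularities (for the uncharged case see
\cite{VJJ}). Other couplings and axisymmetric families are treated in \cite{GS,BM}.
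Without symmetry, the uniqueness theorems \cite{I,MA,MS} exclude a regular
non-degenerate horizon, but do not say what occurs in its place. Non-symmetric vacuum
solutions have been constructed near infinity \cite{R,F} and, separately, near a
timelike singularity \cite{K} (see also \cite{P}). Much more is known about spacelike
singularities \cite{BKL,AR,FRS,L,BKLp}. We know of no earlier result which follows the
general static solution from infinity to its singularity, even in vacuum.

The aim of this paper is to do so near the spherical family, and thus to remove both
the symmetry and the one-potential ansatz from the result of \cite{Y}. The main obstacle
is the tangential electric field. It vanishes in spherical symmetry, but it is undamped
near the black hole and grows exponentially near some of the naked singularities.

We take the action
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\left(R-2\partial_\mu\varphi\,\partial^\mu\varphi
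-e^{-2a\varphi}F_{\mu\nu}F^{\mu\nu}\right),\qquad a>0 ,
\end{equation}
where $a=1$ is the case of \cite{Y}. The static electric fields are
$ds^2=-e^{2u}dt^2+e^{-2u}h$ and $F=d\Phi\wedge dt$. Put
\[
x=u+a\varphi,\qquad \psi=au-\varphi,\qquad \nu=\sqrt{1+a^2}.
\]
With all operators referring to the three-metric $h$, the field equations are
\begin{gather}
{\rm Ric}=\TT:=2du^2+2d\varphi^2-2e^{-2x}d\Phi^2,\label{ric}\\
\Delta u=e^{-2x}|d\Phi|^2,\qquad \Delta\varphi=ae^{-2x}|d\Phi|^2,\qquad
{\rm div}(e^{-2x}d\Phi)=0.\label{mat}
\end{gather}
The functions $Y_1=e^{-x}$, $Y_2=\nu e^{-x}\Phi$, $Y_3=e^x-\nu^2e^{-x}\Phi^2$ obey
$Y_1Y_3+Y_2^2=1$. In terms of them the equations read
\begin{equation}\label{quad}
\begin{gathered}
{\rm Ric}=2\nu^{-2}(d\psi^2-dY_1dY_3-dY_2^2),\\
\Delta\psi=0,\qquad \Delta Y_j=-(dY_1\cdot dY_3+|dY_2|^2)Y_j ,
\end{gathered}
\end{equation}
and this form stays regular where $Y_1=0$.

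Define the charges by $u\sim-M/r$, $\varphi\sim-D/r$, $\Phi\sim Q/r$, and let
\[
m_1=M+aD,\quad m_2=aM-D,\quad v^2=m_1^2-\nu^2Q^2,\quad \nu^2k^2=v^2+m_2^2 .
\]
The known spherical solutions are
\begin{equation}\label{sph}
\begin{gathered}
h=dr^2+(r^2-k^2)\gamma_0,\qquad r=k\coth k\tau,\qquad \psi=-m_2\tau,\\
Y_1=\cosh v\tau+m_1\frac{\sinh v\tau}{v},\qquad Y_2=\nu Q\frac{\sinh v\tau}{v},
\end{gathered}
\end{equation}
where $\gamma_0$ is the unit round metric and $\tau$ is harmonic. The constants $v,k$
are non-negative or imaginary. We consider two classes:
\[
{\rm (I)}\ \ Q\ne0,\ \ m_1<\nu|Q|;\qquad\qquad {\rm (II)}\ \ m_1>\nu|Q|,\ \ v<2k .
\]
In class (I), $Y_1$ changes sign while $h$ is still regular. In class (II) the solution
exists for all $\tau>0$. The non-extreme black holes are the members of class (II) with
$m_2=av$, for which $v=k$. The condition $v<2k$ is automatic if $a<\sqrt3$, and
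means $m_2\neq0$ if $a=\sqrt3$. So for $a\le\sqrt3$ the two classes form an open dense
set of charges. For $a=1$ they omit only the case $m_1=\nu|Q|$ and the case $Q=0$, $m_1<0$.

We now construct the general solution near infinity. This step is of a standard kind
(compare \cite{R}). On $r\ge1$ write
\begin{equation}\label{gauss}
h=dr^2+r^2(\gamma_0+q),
\end{equation}
where $q(r)$ is a symmetric tensor on $S^2$. Let $\chi$ be the shape operator of the spheres
and $\TT^\top$ the tangential part of $\TT$. We impose (\ref{mat}), the condition
$X:=(u,\varphi,\Phi)=f$ at $r=1$, and the Riccati equation
\begin{equation}\label{ricc}
\partial_r\chi+\chi^2+\TT^\top+(\TT_{rr}-\tfrac12\tr\TT){\bf 1}=0 .
\end{equation}
We use the usual weighted H\"older spaces, the subscript being the power of $r$:
\[
X\in C^{2,1/2}_{-3/4},\qquad q,\ r\partial_rq,\ r^2\partial_r^2q\in C^{1,1/2}_{-3/2}.
\]
Lower the index in (\ref{ricc}) with $\gamma_0+q$. The three conditions then define a
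holomorphic map, near $(X,q)=0$, into
$C^{0,1/2}_{-11/4}\times C^{2,1/2}(S^2)\times C^{1,1/2}_{-7/2}$. Its linearization is
\[
(X,q)\mapsto\left(\Delta_{\rm flat}X,\ X|_{r=1},\ \partial_r^2(rq)/2r\right).
\]
This is inverted by solving the exterior Dirichlet problem and by integrating twice from
infinity. The implicit function theorem gives a unique small solution for each small $f$.
It is holomorphic in $f$ and commutes with rotations, so it is smooth if $f$ is.
As $\Delta_{\rm flat}X=O(r^{-7/2})$, we have $X={\rm const}/r+O(r^{-3/2})$ with two
derivatives, both terms depending continuously on $f$.

To verify (\ref{ric}), let ${\cal G}={\rm Ric}-\TT-\frac12h\tr({\rm Ric}-\TT)$.
In three dimensions (\ref{ricc}) is equivalent to ${\cal G}_{AB}=0$, where $A,B$ are
angular indices. If $J$ is the area density of the spheres, the Bianchi identity and
(\ref{mat}) give
\[
\partial_r(J{\cal G}_{rA})=0,\qquad \partial_r(J{\cal G}_{rr})+\partial_A(J{\cal G}_r{}^A)=0 .
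\]
Both $J{\cal G}_{rA}$ and $J{\cal G}_{rr}$ are $O(r^{-1/2})$. Hence ${\cal G}=0$.

Every asymptotically flat solution arises in this way. By Lemma 2 of \cite{MS} it has
coordinates in which $h$ is Euclidean up to $O(r^{-2})$ and $X=O(r^{-1})$, each derivative
gaining one power. Integration from infinity gives geodesics $r\theta+O(1/r)$, $\theta\in S^2$.
The products $h(\partial_r,\partial_A)$ are constant along them and tend to zero. This yields
(\ref{gauss}) with $q=O(r^{-2})$, and a change of the unit of length makes $(X,q)$ small.
In particular we may take (\ref{sph}) to have small charges and a small constant boundary
value $f^0$.

Let us specify what is to be proved about the singularities. Null geodesics project to
geodesics of the optical metric $e^{-4u}h$. The optical length is the elapsed time $t$, and
the $h$-length $s$ is an affine parameter. We say that there is a {\em globally naked strong
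curvature singularity} if some null geodesic, followed to the past, ends at $s=0$ and
\begin{itemize}
\item $t$ has a finite limit there;
\item the Kretschmann scalar is unbounded;
\item the area spanned by any two independent vorticity-free Jacobi fields orthogonal to the
geodesic has lower limit zero (Tipler's condition \cite{T}).
\end{itemize}
Such a geodesic is joined to future null infinity by a causal curve, because any spatial
path can be travelled at the speed of light.

For the decomposition $f=\sum f_l$ into spherical harmonics put
$\|f\|_\Lambda=\sum_l\Lambda^l\|f_l\|_{L^2}$. Our main result is the following.

\begin{theorem}
Fix a reference solution (\ref{sph}) of class (I) or (II). There are $\Lambda>1$ and $\ep_0>0$
such that, whenever $\|f-f^0\|_\Lambda<\ep_0$, the asymptotically flat solution determined by
$f$ either is a spherical charged dilaton black hole or has a static analytic continuation
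with a globally naked strong curvature singularity. If the reference solution is not a black
hole, the second alternative always holds.
\end{theorem}

For example, one may add any finite number of small harmonics to each of $u,\varphi,\Phi$
independently. An exponential weight is needed already for a test scalar field on the black
hole: the series $\sum f_l\,Q_l(r/k)/Q_l(1/k)$ of Legendre functions converges for all $r>k$
only if the $f_l$ decay geometrically.

We begin the proof with a test for Tipler's condition, a variant of those in \cite{CK}.
Let $\ell$ be the tangent of the geodesic and $\RR$ its $2\times2$ tidal matrix in a parallel
frame. The field equations give
$\tr\RR=R_{\mu\nu}\ell^\mu\ell^\nu\ge2\varphi_s^2$.

\begin{lemma}\label{strong}
Tipler's condition holds if (i) $\int_0s\varphi_s^2\,ds=\infty$, or if (ii) $s^2\RR$ stays away
from zero while its oscillation on $[s,2s]$ tends to zero as $s\to0$.
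\end{lemma}

Suppose that the area $y^2$ stays away from zero. The symmetric expansion matrix $B$ of the
Jacobi fields, with trace-free part $B^0$, satisfies
\[
B_s+B^2+\RR=0,\qquad \tr B=2y_s/y,\qquad y_{ss}=-\tfrac12(|B^0|^2+\tr\RR)\,y .
\]
Since $y$ is positive and concave, $sy_s\to0$ and $\int_0s|y_{ss}|ds<\infty$. This excludes (i).
It also shows that $sB\to0$ in $L^2([s,2s],ds/s)$. Integrating
$s\partial_s(sB)-sB+(sB)^2=-s^2\RR$ against a bump function of $\ln s$ then excludes (ii).\done

In a static space-time the Kretschmann scalar is the sum of the squares of the curvature
components in a static orthonormal frame. Therefore
\begin{equation}\label{kr}
R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\ge{\rm const}\cdot e^{4u}|\RR|^2 .
\end{equation}

To continue the solution inwards we use as radial coordinate a harmonic function $\tau$
vanishing at infinity. From now on $m_1,m_2,v,k$ denote the values for the reference solution.
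If this is a black hole we take $\tau=-\psi/m_2$. Otherwise we give $\tau$ its constant reference
value at $r=1$. For $f$ near $f^0$, $\tau$ has no critical points in $r\ge1$. Transporting the
angles along its gradient, we get
\begin{equation}\label{harm}
h=N^2d\tau^2+\gamma,\qquad N=e^{2\alpha},\qquad \kappa:=\tfrac12\gamma^{-1}\gamma',\qquad
\tr\kappa=2\alpha' ,
\end{equation}
where a prime means $\partial_\tau$. The last relation is the equation $\Delta\tau=0$. It says
that $d\omega=dA_\gamma/N$ is independent of $\tau$. With $K$ and $\nabla$ the Gauss curvature and
the connection of $\gamma$, the tangential part of (\ref{ric}) is
\begin{equation}\label{evol}
\kappa'=N^2K\,{\bf 1}-N\nabla\nabla N-N^2\TT^\top .
\end{equation}

Our tool is the theorem of Nirenberg and Nishida \cite{N1,N2}, in the following form.
Let ${\cal H}_\rho$, $0<\rho\le1$, be the spaces of bounded holomorphic functions on an increasing
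family of domains. Let ${\cal F}(\tau,W)$ be holomorphic, with ${\cal F}(\tau,0)=0$ and
\[
\|{\cal F}(\tau,W)-{\cal F}(\tau,\tilde W)\|_{\tilde\rho}\le
\frac{C\|W-\tilde W\|_\rho}{\rho-\tilde\rho},\qquad \tilde\rho<\rho,
\]
on the unit ball of ${\cal H}_\rho$. If $\|W(0)\|_1<1/2$, then $W'={\cal F}(\tau,W)$ has a unique
solution in that ball for $|\tau|<c_0(1-\rho)/C$, with an absolute constant $c_0$. The solution is
a limit of Picard iterates, so it is holomorphic in $\tau$ and in $W(0)$. By the Schwarz lemma,
$\|W(\tau)\|_\rho\le2\|W(0)\|_1$.

We regard tensors on $S^2$ as functions on the frame bundle $SO(3)$. Covariant derivatives then
become left-invariant vector fields $Z_j$. Give $SO(3,\mathbb C)$ the left-invariant metric in
which $Z_j,iZ_j$ are orthonormal, and let $\Omega_\sigma$ be the $\sigma$-neighbourhood of $SO(3)$.
It is invariant under left and right multiplication by $SO(3)$. Cauchy's formula gives
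$\sup_{\Omega_{\tilde\sigma}}|Z_jW|\le\sup_{\Omega_\sigma}|W|/(\sigma-\tilde\sigma)$.
Let $\tau_0$ be the reference value of $\tau$ at $r=2$.

\begin{lemma}\label{shell}
Suppose that the reference metric $h$ is regular on $[\tau_0,\tau_1]$. There is $\Lambda$ such that,
for small $\|f-f^0\|_\Lambda$, the solution of (\ref{quad}) continues analytically to
$[\tau_0,\tau_1]\times S^2$ in the form (\ref{harm}). It tends to the reference solution uniformly
on $[\tau_0,\tau_1]\times\Omega_1$ as $\|f-f^0\|_\Lambda\to0$.
\end{lemma}

A normalized harmonic of degree $l$ is bounded on $\Omega_\sigma$ by $\sqrt{2l+1}\,e^{C\sigma l}$.
Thus for any given $\sigma$ we can choose $\Lambda$ so that $f-f^0$ is small on $\Omega_\sigma$.
For $g\in\Omega_{\sigma-1}$ the function $f(g\,\cdot)$ is then a complex boundary value close to
$f^0$. Evaluate the corresponding exterior solution at radius $r$ in the identity frame. The result
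is holomorphic in $g$, and for real $g$ it is the original solution in the frame $g$. So the exterior
solution, with two $r$-derivatives, is close to the reference one on $\Omega_{\sigma-1}$.

Take first derivatives as additional unknowns and subtract the reference solution. Then
(\ref{mat}), (\ref{ricc}) and $\Delta\tau=0$ form a quasilinear first order system in $r$, to which
the Nirenberg-Nishida theorem applies. Hence the solution is also holomorphic in $r$ near $r=2$.
By the implicit function theorem the surface $\tau=\tau_0$ is a graph over $S^2$, and its Cauchy data
are holomorphic and close to the reference data on $\Omega_{\sigma-4}$.

In the same way, (\ref{harm}), (\ref{evol}) and the equations for $\psi,Y_j$ form a first order system
in $\tau$. The bounds on its coefficients do not depend on $\sigma$. Each application of the theorem
therefore advances $\tau$ by a fixed amount and lowers $\sigma$ by one. A fixed number of steps
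reaches $\tau_1$, and we choose $\sigma$ large enough beforehand. The remaining field equations and
the definitions of the additional unknowns hold near $\tau_0$, hence everywhere by analyticity.\done

Class (I) can now be settled. Choose $\tau_1$ slightly beyond the first zero of the reference $Y_1$.
For the perturbed solution, $Y_1>0$ at $\tau_0$ and $Y_1<0$ at $\tau_1$. The optical metric
$Y_1^{4/\nu^2}e^{-4a\psi/\nu^2}h$ puts the set $Y_1=0$ at a finite distance from the sphere
$\tau=\tau_0$. A limit of minimizing segments gives an inextendible minimizing ray of this length,
normal to the sphere. The ingoing normal null geodesics start with negative expansion, and a minimizing
ray has no focal point. By the Raychaudhuri equation its affine length is finite.

The ray thus ends at a point where $Y_1=0$, and $Y_1\le Cs$ along it. It follows that
$\varphi\ge a\nu^{-2}\ln(1/s)-C$. On the other hand
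\[
|\varphi(s)-\varphi(s_0)|^2\le\ln(s_0/s)\int_s^{s_0}s\varphi_s^2\,ds ,
\]
so condition (i) of Lemma \ref{strong} holds. As $u$ is bounded below, (\ref{kr}) shows that the
Kretschmann scalar is unbounded. This proves the theorem for class (I).

In class (II) we must reach $\tau=\infty$. We use normalized frame variables, as in cosmology
\cite{U}. Let $e_1,e_2$ be $\gamma$-orthonormal, with $e_i'=-\kappa_{ij}e_j$, and define
\begin{gather*}
E_i=Ne_i,\quad d_i={\rm div}_\omega E_i,\quad n_i=E_i\ln N,\quad u_i=E_iu,\quad\varphi_i=E_i\varphi,\\
p=e^{-x}\Phi',\qquad w_i=e^{-x}E_i\Phi,\qquad \kt=(\tr\kappa){\bf 1}-\kappa .
\end{gather*}
Here $p$ and $w$ are the normal and tangential electric fields. One has
$N\nabla_{e_i}e_j=d_je_i-\delta_{ij}d_le_l$, and therefore
\[
N^2K=-(E_i+d_i-n_i)d_i,\qquad N^2\Delta=\partial_\tau^2+(E_i+d_i)E_i .
\]
With $x_i=u_i+a\varphi_i$, equations (\ref{mat}) and (\ref{evol}) become
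\begin{equation}\label{sys1}
\begin{aligned}
u''&=p^2+|w|^2-(E_i+d_i)u_i,\\
\varphi''&=a(p^2+|w|^2)-(E_i+d_i)\varphi_i,\\
p'&=x'p-(E_i+d_i-x_i)w_i,\\
w_i'&=\kt_{ij}w_j-x'w_i+(E_i+x_i)p,\\
\kappa_{ij}'&=2w_iw_j-2u_iu_j-2\varphi_i\varphi_j-\delta_{ij}(E_l+d_l)d_l-(E_{(i}-d_{(i})n_{j)} .
\end{aligned}
\end{equation}
The definitions give
\begin{equation}\label{sys2}
\begin{gathered}
E_i'=\kt_{ij}E_j,\qquad u_i'=\kt_{ij}u_j+E_iu',\qquad \varphi_i'=\kt_{ij}\varphi_j+E_i\varphi',\\
n_i'=\kt_{ij}n_j+E_i\tr\kappa,\qquad d_i'=\kt_{ij}d_j+E_j\kt_{ij},
\end{gathered}
\end{equation}
and the Gauss equation is
\begin{equation}\label{con}
\det\kappa=N^2K+u'^2+\varphi'^2+|w|^2-p^2-u_iu_i-\varphi_i\varphi_i .
\end{equation}

About each $\theta\in S^2$ take a rotated copy $z^A$ of one fixed analytic chart. Scale it so that the
complex ball $|z|<1$ lies well inside the domain given by $\Omega_1$. At $\tau_1$ let $e_i$ be the
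orthonormalized coordinate frame. Collect the unknowns as
\[
V=(\kappa,u',\varphi',w),\qquad G=(p,u_i,\varphi_i,n_i,d_i),\qquad U=(V,G,E_i^A).
\]
The system (\ref{sys1}), (\ref{sys2}) has the form $U'={\cal Q}(U)+{\cal C}^A(E)\partial_AU$, with
$\cal Q$ quadratic and ${\cal C}^A$ linear. As $\tau\to\infty$ the reference solution tends to the
equilibrium $U_*=(V_*,0,0)$, where
\[
V_*=(-k{\bf 1},u_*',\varphi_*',0),\qquad u_*'+a\varphi_*'=-v,\qquad u_*'^2+\varphi_*'^2=k^2 .
\]
Since $\varphi_*'=(m_2-av)/\nu^2$, it vanishes exactly for the black hole. The linearization $\cal L$ at
$U_*$ is diagonal. Its eigenvalues are $0$ on $(\kappa,u',\varphi')$, $v-k$ on $w$, $-v$ on $p$, and
$-k$ on the other variables. The largest is $\lambda_0=\max(0,v-k)$, and $v<2k$ means $\lambda_0<k$.
Fix $\eta$ and $c$ with
\[
\lambda_0<\eta<k,\qquad 0<2c<\min(\eta-\lambda_0,\,k-\eta,\,v),\qquad c\ne k-v .
\]
For the black hole we take $\eta=k/10$.

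Given $\ep>0$, we first choose $\tau_1$ large and then apply Lemma \ref{shell}. This gives
$|U-U_*|\le\ep$ at $\tau_1$, on $|z|<1$, for every centre $\theta$. Write $\tb=\tau-\tau_1$.
The next lemma reduces the problem to the study of a single line $\theta={\rm const}$.

\begin{lemma}\label{cone}
There are $\mu,C>0$ such that the following holds for all small $\ep$. As long as
$|V(\tau,\theta)-V_*|\le\mu$, and for one further unit of $\tau$, the solution continues
holomorphically to the cone $|z|<e^{-\eta(\tb+1)}$ about $\theta$. On this cone
\begin{equation}\label{est}
|U(\tau,z)-U(\tau,0)|+|G|+e^{\eta\tb}|E|\le C\ep e^{-c\tb},\qquad |E_iU|\le C\ep^2e^{-2c\tb}.
\end{equation}
\end{lemma}

Apply the Nirenberg-Nishida theorem on concentric balls to $\mu_0^{-1}e^{-\tb{\cal L}}(U-U_*)$.
The remaining terms of the system are quadratic, so the Lipschitz constant is $O(\mu_0)$. For a small
fixed $\mu_0$, all data within $\mu_0/2$ of $U_*$ on $|z|<1$ therefore have a solution on $0\le\tb\le2$,
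$|z|<e^{-\eta/2}$.

The system is invariant under a common rescaling of $z$ and $E$. Let ${\cal S}U$ be the solution at
$\tb=1$, evaluated at $e^{-\eta}z$, with $E$ multiplied by $e^\eta$. Then $\cal S$ is a holomorphic map
on bounded holomorphic functions on the unit ball. It fixes $U_*$ and takes constant functions to
constant functions. Its derivative at $U_*$ is $W(z)\mapsto e^{\tilde{\cal L}}W(e^{-\eta}z)$, where
$\tilde{\cal L}$ is $\cal L$ with the eigenvalue on $E$ replaced by $\eta-k<0$.

Put $\osc U=\sup|U(z)-U(0)|$. Compare ${\cal S}U$ with the constant ${\cal S}(U(0))$, and apply the
Schwarz lemma to $U-U(0)$. For $\sup|U-U_*|\le3\mu$ and small $\mu$ we obtain
\[
\osc({\cal S}U)\le\left(e^{\lambda_0-\eta}+O(\mu)\right)\osc U\le e^{-c}\osc U .
\]
Hence $\cal S$ can be iterated as long as the central value, with $E$ rescaled, stays within $2\mu$ of
$U_*$. The oscillation is then $O(\ep e^{-c\tb})$, also between the integer values of $\tb$. Cauchy's
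formula gives $\partial_AU=O(\ep e^{(\eta-c)\tb})$ on the cone.

Next, $\kt=-k{\bf 1}+O(\mu)$ and (\ref{sys2}) give $|E|\le C\ep e^{-(\eta+c)\tb}$, and with it the bound
on $E_iU$. The equations for $u_i,\varphi_i,n_i,d_i$ are damped at the rate $k-O(\mu)>2c$ and forced only
by $E_iU$. The equation for $p$ is damped at the rate $v-O(\mu)>2c$ and forced by terms already estimated.
This proves the bound on $G$. For $\ep\ll\mu$, only $V$ can therefore leave the $2\mu$-neighbourhood, and
the lemma follows by continuity.\done

The fields $\gamma,N,u,\varphi,\Phi$ are recovered by integration in $\tau$. By analyticity they satisfy all
the field equations and agree on overlapping cones. Let $\simeq$ denote equality up to
$O(\ep^2e^{-2c\tb})$. While Lemma \ref{cone} applies,
\begin{equation}\label{ode}
\begin{gathered}
u''\simeq|w|^2,\qquad \varphi''\simeq a|w|^2,\qquad \kappa'\simeq2w\otimes w,\qquad w'\simeq(\kt-x'{\bf 1})w,\\
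\det\kappa\simeq u'^2+\varphi'^2+|w|^2 .
\end{gathered}
\end{equation}
Put $\beta=u'-\alpha'$. Call $\theta$ a {\em singular direction} if on its line $V-V_*=O(\ep)$ for all
$\tau\ge\tau_1$, $w\to0$, $u'$ and $\alpha'$ converge, and $\beta_\infty=\lim\beta>0$.

\begin{lemma}\label{naked}
For small $\ep$, a singular direction gives a globally naked strong curvature singularity.
\end{lemma}

We first find a null geodesic inside the cone. Let $\xi_i$ be the components along $e_i$ of the $h$-unit
tangent of a ray. The tangential optical momentum is $e^{-2u}\xi_i$, and for $|\xi|\le1/2$ the geodesic
equations are
\[
\frac{dz^A}{d\tau}=\frac{\xi_iE_i^A}{\sqrt{1-|\xi|^2}},\qquad
\frac{d\xi}{d\tau}=(2u'{\bf 1}-\kappa)\xi+O(|G|).
\]
With $\lambda_1=2u_*'+k$, the second equation is
$d\xi/d\tau-\lambda_1\xi=O(\ep|\xi|+\ep e^{-c\tb})$. Fix $c_1\in(0,c)$ with $c_1\ne-\lambda_1$. Invert
$d/d\tau-\lambda_1$ by integrating from $\tau_1$ if $\lambda_1<-c_1$, and from infinity otherwise.
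Integrate the first equation from $z(\infty)=0$. By (\ref{est}) this maps the convex set of real curves
\[
|\xi|\le\ep^{1/2}e^{-c_1\tb},\qquad |z|\le\tfrac12e^{-\eta(\tb+1)}
\]
into itself. The map is continuous and compact for locally uniform convergence. The Schauder-Tychonoff
theorem gives the required geodesic.

Along it, $du/d\tau\to u_\infty'$ and $d\alpha/d\tau\to\alpha_\infty'<0$. The remaining affine length is
thus finite, with $s/N\to1/(2|\alpha_\infty'|)$. The optical length
$\int e^{2\alpha-2u}(1-|\xi|^2)^{-1/2}d\tau$ is finite because $\beta_\infty>0$.

The frame components of $N^2e^{-2u}R_{\mu\nu\rho\sigma}$ are polynomials in $V,G$ and their derivatives
along $\partial_\tau$ and $E_i$. On our geodesic $G$, $U'$, $E_iU$ and $\xi$ tend to zero. Up to $o(1)$ we may
therefore compute $N^2\RR$ as for the normal rays of a metric which does not depend on $z$. Their expansion
matrix is ${\cal B}/N$, with ${\cal B}=\kappa-u'{\bf 1}$, and the Riccati equation gives
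\begin{equation}\label{tidal}
N^2\RR={\cal B}\,(2\alpha'{\bf 1}-{\cal B})+o(1)
\end{equation}
in the frame $e_i$. The second factor is close to $(u_*'-k){\bf 1}$. It is invertible, since $u_*'=k$ would
imply $\varphi_*'=0$ and $v=-k$. The first factor has trace $-2\beta$, which stays away from zero. So
$s^2\RR$ stays away from zero.

A parallel frame orthogonal to the ray differs from $e_i$, up to $o(1)$, by a rotation. Its angular velocity
is $O(|G|+|\xi|)$ per unit of $\tau$. Also $d{\cal B}/d\tau$ and $d\alpha'/d\tau$ tend to zero. Condition (ii) of
Lemma \ref{strong} follows. Finally $e^{2u}N^{-2}\to\infty$, so the Kretschmann scalar diverges by
(\ref{kr}).\done

It remains to find a singular direction. Suppose first that the reference solution is not a black hole, so
that $u_*'+k>0$. Let $\tau_e(\theta)$ be the first value of $\tau$ at which $e^{c\tb}|w|=2\ep$. Until then
$\kappa,u',\varphi'$ change by $O(\ep^2)$, according to (\ref{ode}), and Lemma \ref{cone} applies. If
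$\tau_e(\theta)=\infty$, these quantities converge and $\theta$ is a singular direction. If $\tau_e(\theta)$ is
finite, then at this point
\[
(e^{c\tb}|w|)'=2\ep\,(c+v-k+O(\ep)).
\]
For $c+v-k<0$ this is impossible, so all directions are singular. For $c+v-k>0$ the crossing is transversal,
and $\tau_e$ is continuous wherever it is finite. If it were finite everywhere, then
$\theta\mapsto(\partial_A\Phi)(\tau_e(\theta),\theta)$ would be a continuous one-form on $S^2$ without zeros.
No such form exists. A singular direction thus exists even when $w$ is unstable. Such exceptional lines
resemble the spikes of \cite{RW}.

Now let the reference solution be a black hole. Here $w$ is marginal, and we control it by a conservation
law. Write $\kappa=\alpha'{\bf 1}+\Sigma$ with $\Sigma$ trace-free. Then (\ref{ode}) gives
\[
\beta'\simeq0,\qquad \Sigma'\simeq2w\otimes w-|w|^2{\bf 1},\qquad w'\simeq-\Sigma w-(\beta+a\varphi')w .
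\]
Together with $\varphi''\simeq a|w|^2$, these imply
\begin{equation}\label{energy}
\left[\tfrac12|\Sigma|^2+(\varphi'+\beta/a)^2+|w|^2\right]'\simeq0 .
\end{equation}
Our choice of $\tau$ gives $u'=-k+\varphi'/a$. Therefore $\beta$ and the bracket in (\ref{energy}) control all of
$V-V_*$, and $V-V_*=O(\ep)$ on every line. By Lemma \ref{cone} the solution exists on the whole of
$[\tau_1,\infty)\times S^2$.

Since $\varphi'$ is bounded, $\int|w|^2d\tau<\infty$. As $w'$ is bounded, $w\to0$, and $u',\alpha'$ converge. The
last relation in (\ref{ode}) reads
\begin{equation}\label{beta}
-\beta(\alpha'+u')\simeq\tfrac12|\Sigma|^2+\varphi'^2+|w|^2 ,
\end{equation}
where $\alpha'+u'$ is close to $-2k$. Hence $\beta_\infty\ge0$, and any $\theta$ with $\beta_\infty>0$ is a singular
direction. The next lemma completes the proof of Theorem 1.

\begin{lemma}
If $\beta_\infty=0$ on all of $S^2$, the solution is a spherical black hole.
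\end{lemma}

In this case $\beta=O(e^{-2c\tau})$, and (\ref{beta}) gives $\Sigma,\varphi',w=O(e^{-c\tau})$ uniformly. So $\varphi$
is bounded. The frame $e^{-x}E_i$ evolves with the integrable matrix $-\Sigma-(\beta+a\varphi'){\bf 1}$, so it is
bounded together with its inverse. Thus $w\to0$ implies $\partial_A\Phi\to0$. As $\Phi'=e^xp$ is integrable,
$\nu\Phi$ tends uniformly to a constant $b$. This is close to the reference value $\nu Q/(m_1+v)$, so $|b|<1$.

The functions $X_\pm=e^x\pm\nu\Phi$ satisfy
\begin{equation}\label{X}
\Delta X_\pm=e^{-x}|dX_\pm|^2 .
\end{equation}
By the maximum principle $X_\pm\le1$, and then $X_++X_->0$ gives $|X_\pm|\le1$. The Harrison transformation
\cite{H}
\[
\hat X_\pm=\frac{X_\pm\mp b}{1\mp bX_\pm}
\]
preserves $dx^2-\nu^2e^{-2x}d\Phi^2=4dX_+dX_-/(X_++X_-)^2$. It therefore gives a solution with the same $h$ and
$\psi$, and $\hat x-x$ is bounded. The new potential $\hat\Phi$ tends to zero at both ends, so it vanishes by the
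maximum principle. Then $\hat x-\psi/a$ is harmonic and vanishes at spatial infinity. It is bounded, because
$x-\psi/a=\nu^2\varphi/a$. Comparison with arbitrarily small multiples of $\pm\tau$ shows that it is zero. All
potentials are thus functions of $\tau$, and ${\rm Ric}=2k^2d\tau^2$. Explicitly,
\begin{equation}\label{vac}
\begin{gathered}
\kappa'=N^2K\,{\bf 1}-N\nabla\nabla N,\qquad {\rm div}_\gamma(\kt/N)=0,\\
\alpha'^2=k^2+\tfrac12|\Sigma|^2+N^2K .
\end{gathered}
\end{equation}

We finish with a form of Israel's argument \cite{I}. No regular horizon is assumed, so we must first derive the
boundary behaviour. On the cones $E^{\pm1}=O(e^{(\mp k+\eta)\tau})$ and $\partial_AU=O(e^{\eta\tau})$. From
(\ref{sys2}) we get $n_i,d_i=O(e^{-(k-2\eta)\tau})$. Each further $z$-derivative costs a factor $e^{\eta\tau}$ on a
narrower cone. Frames with different centres differ by $\tau$-independent rotations with bounded derivatives.
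Hence, uniformly on $S^2$,
\[
N^2K,\ \kappa'=O(e^{-(2k-4\eta)\tau}),\qquad \partial_A\kappa'=O(e^{-(2k-5\eta)\tau}).
\]
Since $\kappa\to-k{\bf 1}$, it follows that $\kappa+k{\bf 1}=O(e^{-(2k-5\eta)\tau})$ in $C^1$. The divergence equation
in (\ref{vac}) now gives $\partial_A\ln N=O(e^{-(2k-8\eta)\tau})$. Consequently, with a constant $A_0>0$,
\begin{equation}\label{hor}
e^{-\alpha}=A_0e^{k\tau}\left(1+O(e^{-(2k-8\eta)\tau})\right),\qquad \int|K|\,dA_\gamma=O(e^{4\eta\tau}).
\end{equation}

Let $I(\tau)=\int e^{-\alpha}d\omega$ for $0<\tau<\infty$. By (\ref{vac}) and an integration by parts,
\[
I''-k^2I=P:=\frac12\int|\Sigma|^2e^{-\alpha}d\omega+\frac14\int N^{-3/2}|\nabla N|^2dA_\gamma\ge0 .
\]
At spatial infinity $\tau\sim L/r$, with $\int d\omega=4\pi L$. So $I(0)=0$ and $I'(0)=4\pi\sqrt L$. It follows that
$I'>0$, and that $I'^2-k^2I^2$ starts from $16\pi^2L$ with derivative $2I'P\ge0$.

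For $\tau\to\infty$ we use (\ref{hor}), the inequality $12\eta<2k$ and the Gauss-Bonnet theorem:
\begin{gather*}
I'+kI\sim8\pi kLA_0e^{k\tau},\\
I'-kI=\int\frac{\frac12|\Sigma|^2+N^2K}{k-\alpha'}\,e^{-\alpha}d\omega\sim\frac{2\pi}{kA_0}e^{-k\tau}.
\end{gather*}
The product tends to $16\pi^2L$ again, so $P\equiv0$. Thus $\Sigma=0$ and $N=N(\tau)$, and by (\ref{vac}) each sphere
has constant curvature. The solution is of the form (\ref{sph}), with bounded $\varphi$ and $\hat x=-k\tau$. It is a
non-extreme black hole.\done

Taking $f=(f_1,0,0)$, we obtain as a special case that a static vacuum solution near the Schwarzschild one, in the
sense of Theorem 1, either is Schwarzschild or has a globally naked strong curvature singularity.

For some charges, nakedness alone can be proved without any smallness. In the next statement the charges are those of
the solution itself.

\begin{theorem}
Let $a\le1$ and $m_1<\nu|Q|$, or $a\ge1$ and $m_2<0$. Every connected solution of (\ref{ric}), (\ref{mat}) without
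boundary which has an asymptotically flat end with these charges contains a null geodesic that reaches infinity and is
past-inextendible, with finite affine length and finite $t$ to the past.
\end{theorem}

Let $T$ be the optical distance from a large sphere, on its inner side. If this region is optically incomplete, a
minimizing normal ray is the required geodesic, as in class (I). Suppose that it is complete, so that $T$ is proper.
The expansion $\vartheta$ of the ingoing rays starts negative and obeys
$\vartheta_s\le-\frac12\vartheta^2-2\varphi_s^2\le-2|\vartheta\varphi_s|$. Thus $\vartheta\le-c_2e^{2|\varphi|}$ for some
$c_2>0$. In the barrier sense \cite{C} we have
\[
\Delta T=e^{-2u}\vartheta\le-c_2e^{2|\varphi|-2u},\qquad |dT|^2=e^{-4u}.
\]
Take $H=x$ in the first case and $H=\psi/a$ in the second. Then $\Delta H\ge0$ and $H\le u+|\varphi|$. For
$0<\delta<c_2$ the function $-e^{-2H}-\delta T$ attains its maximum. At an interior maximum
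$2e^{-2H}dH=\delta\,dT$, and its Laplacian is at least
\[
-\delta^2e^{2H-4u}+\delta c_2e^{2|\varphi|-2u}>0 ,
\]
which is impossible. Letting $\delta\to0$ and moving the sphere to infinity, we get $H\le0$.

In the second case this contradicts $m_2<0$. In the first case, $x\le0$ and (\ref{X}) show that $-1/(1+X_\pm)$ is bounded
and subharmonic where $X_\pm>1$. Subtracting $\delta T$ again gives $X_\pm\le1$. The $1/r$ terms then give
$m_1\ge\nu|Q|$, a contradiction.\done

To summarize, the alternative between the charged dilaton black hole and a globally naked strong curvature singularity is
not an effect of spherical symmetry. It holds on an open set, in the analytic norm, of static solutions with three free
functions. This set surrounds every non-extreme black hole and, for $a\le\sqrt3$, an open dense part of the spherical family.
For the string coupling, nakedness also holds arbitrarily far from spherical symmetry when $M+D<\sqrt2|Q|$ or $D>M$.

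Theorem 1 does not cover large deformations, or spherical reference solutions outside classes (I) and (II), such as the
extreme black hole. Theorem 2 makes no claim about curvature. Both concern static electric fields, and neither says whether
these singularities can form in a collapse.

\end{document}
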